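\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Lines and flats in discrete Lipschitz surfaces]{Large subsets of discrete Lipschitz surfaces contain polylogarithmically many points on a flat}
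\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending theorems of Ramsey and Pomerance, Moreira and Richter proved that a Lipschitz map $\Z^d\to\Z^{d+h}$ sends arbitrarily many points of any set of positive density into one $h$-dimensional flat. Their argument gives no bound. We show that for an $M$-Lipschitz map and a set of density $\delta$ in $[N]^d$ one can always find
\[
c\,\delta M^{-d}(\log N)^{dh/(2(d+h))}
\]
such points. When $(d-2)(h-2)\geq3$ this is optimal in $N$, $\delta$ and $M$ simultaneously, up to a power of $\log\log N$. For lines, the optimal exponent of $\log N$ lies between $d/(2d+2)$ and $d/(d+1)$. We also show, for all $d$ and $h$, that the theorem fails with $\Z^{d+h+1}$ as the target.
\end{abstract}
\maketitle

\section{Introduction}

A walk with bounded steps in the planar lattice cannot stay in general position. Indeed, L.~T.~Ramsey \cite{Ra} showed that it visits arbitrarily many collinear points, and Pomerance \cite{Po} reached the same conclusion for steps that are only bounded on average. Moreira and Richter found the following generalization. We call an affine subspace of dimension $h$ an \emph{$h$-flat}.

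\begin{Theorem}[{\cite[Theorem 2.1]{MR}}]\label{thm:MR}
Let $d,h,k\in\N$. If $A\subset\Z^d$ has positive upper Banach density, then every Lipschitz map $f:\Z^d\to\Z^{d+h}$ sends some $k$ points of $A$ into one $h$-flat.
\end{Theorem}

The case $h=1$ is the main theorem of \cite{MR}, and the other cases follow from it by projection. The proof passes to a limit and applies Rademacher's theorem, so it does not say how far one has to look to find the $k$ points. This paper answers that question.

Write $[N]=\{1,\dots,N\}$. Let $k_{d,h}(N,\delta,M)$ be the largest $k$ such that, for every $M$-Lipschitz $f:\Z^d\to\Z^{d+h}$ and every $A\subset[N]^d$ with $|A|\geq\delta N^d$, some $k$ points of $A$ are sent into one $h$-flat. Theorem~\ref{thm:MR} amounts to $k_{d,h}(N,\delta,M)\to\infty$ as $N\to\infty$.

The earlier quantitative results known to us concern $d=h=1$ and use all the vertices of a walk. Gerver and Ramsey \cite{GR} found $c(\log N)^{1/4}$ collinear points in planar walks of $N$ bounded steps. For walks with steps $(1,0)$ and $(0,1)$, Korsky \cite{Ko} recently raised this to $c(\log N)^{1/2}$. Improving on Gerver \cite{Ge}, he also constructed such walks with $O((\log N)^3)$ vertices on every line.

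Our first result covers all dimensions and all densities. Put
\[
\gamma=\frac{dh}{d+h},\qquad \alpha=\min\Big\{2,\frac{dh+1}{d+h}\Big\}\in[1,2].
\]

\begin{Maintheorem}\label{thm:A}
For all $d,h\in\N$ there is $c>0$ such that, for $N\geq2$, $0<\delta\leq1$ and $M\geq1$,
\[
k_{d,h}(N,\delta,M)\geq c\,\delta M^{-d}(\log N)^{\gamma/2}.
\]
\end{Maintheorem}

Most of our work goes into a bound in the opposite direction.

\begin{Maintheorem}\label{thm:B}
For all $d,h\in\N$ there are $C,M_0$ such that, for $N\geq20$, $0<\delta\leq1/2$ and $M\geq M_0$,
\[
k_{d,h}(N,\delta,M)\leq C(\log\log N)^C\big(1+\delta M^{-d}(\log N)^{\gamma/\alpha}\big).
\]
If moreover $\delta M^{-d}\leq(\log N)^{-\gamma/\alpha-\epsilon}$ with $\epsilon>0$, then $k_{d,h}(N,\delta,M)$ is bounded in terms of $d,h,\epsilon$.
\end{Maintheorem}

We have $\alpha=2$ exactly when $(d-2)(h-2)\geq3$. In this range the two theorems determine $k_{d,h}$, as a function of all three parameters, up to a power of $\log\log N$. Outside it $\gamma/\alpha=dh/(dh+1)$, and we have not been able to close the gap. In particular, for lines and fixed $\delta\leq1/2$, $M\geq M_0$, we obtain
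\[
c(\log N)^{d/(2d+2)}\leq k_{d,1}(N,\delta,M)\leq(\log N)^{d/(d+1)+o(1)},
\]
so the exponent is determined only within a factor of two.

One may also ask whether Theorem~\ref{thm:MR} survives with a larger target. For $d=h=1$ it does not: Gerver and Ramsey \cite{GR} built a walk in $\Z^3$ with boundedly many points on each line, and Cambie and Kalviainen \cite{CK} built one with no collinear triple. Our last result settles all dimensions.

\begin{Maintheorem}\label{thm:C}
For all $d,h\in\N$ there are $k\in\N$ and an injective Lipschitz map $f:\Z^d\to\Z^{d+h+1}$ such that every $h$-flat contains at most $k$ points of $f(\Z^d)$.
\end{Maintheorem}

Section~\ref{sec:cor} fixes notation and draws some consequences. Section~\ref{sec:outline} describes the proofs and states two technical lemmas. The first lemma and Theorem~\ref{thm:A} are proved in Section~\ref{sec:A}. The second lemma is proved in Section~\ref{sec:random} and yields Theorem~\ref{thm:B} in Section~\ref{sec:B}. Section~\ref{sec:C} contains the proof of Theorem~\ref{thm:C}.

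\section{Notation and Corollaries of the Main Theorems}\label{sec:cor}

From now on $d,h$ are fixed and $D=d+h$. Unless stated otherwise, the constants $c,C$ and those implicit in $O(\cdot)$, $\ll$ and $\asymp$ depend only on $d,h$. We write $|\cdot|$ for the Euclidean norm of a vector or matrix and for the cardinality of a set. An $M$-Lipschitz map from a subset of $\Z^d$ to $\Z^D$ extends, coordinate by coordinate, to an $O(M)$-Lipschitz map $\R^d\to\R^D$. If $M\geq1$, rounding then gives an $O(M)$-Lipschitz extension $\Z^d\to\Z^D$.

A linear subspace $V$ is \emph{rational} if it is spanned by integer vectors. Its \emph{size} $H(V)$ is the least $H\geq1$ such that integer vectors of length at most $H$ span it. In $\R^m$ there are at most $(3H)^{mh}$ rational subspaces of dimension at most $h$ and size at most $H$. If $f$ is an integer-valued $M$-Lipschitz map and $f(E)$ lies in a translate of a rational subspace $V\neq\{0\}$, then the definition gives
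\begin{equation}\label{eq:drop}
\diam E<H(V)/M\ \Longrightarrow\ f(E)\text{ lies in a flat of dimension less than }\dim V.
\end{equation}

Taking $h=1$ in Theorem~\ref{thm:A} makes the finitary statement \cite[Theorem 2.2]{MR} effective.

\begin{Corollary}
Let $M\geq1$ and $N\geq\exp\big(C(kM^d/\delta)^{2+2/d}\big)$. If $A\subset[N]^d$ has at least $\delta N^d$ elements, then every $M$-Lipschitz $f:\Z^d\to\Z^{d+1}$ sends $k$ points of $A$ into a line.
\end{Corollary}

Applying Theorem~\ref{thm:A} on translated cubes shows that positive density is not needed.

\begin{Corollary}
The conclusion of Theorem~\ref{thm:MR} holds for every $A\subset\Z^d$ with
\[
\sup_{N\geq2,\ x\in\Z^d}\frac{|A\cap(x+[N]^d)|}{N^d}(\log N)^{\gamma/2}=\infty.
\]
\end{Corollary}

As in Pomerance's theorem, it is also enough to bound the gaps on average.

\begin{Corollary}
Let $M\geq1$, and let $f:[N]^d\to\Z^D$ satisfy $\sum_{|x-y|=1}|f(x)-f(y)|\leq MN^d$. If $A\subset[N]^d$ and $|A|\geq\delta N^d$, then $f$ sends at least $c\,\delta^{d+1}M^{-d}(\log N)^{\gamma/2}$ points of $A$ into one $h$-flat.
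\end{Corollary}

\begin{proof}
We use the standard truncation by a maximal function. Let $G(x)=\sum_{|y-x|=1}|f(x)-f(y)|$, and let $G^*(x)$ be the largest average of $G$ over a discrete cube in $[N]^d$ containing $x$. The Poincar\'e inequality, summed over nested cubes, gives
\[
|f(x)-f(y)|\ll|x-y|\big(G^*(x)+G^*(y)\big).
\]
By the weak type maximal inequality, $G^*\ll M/\delta$ on at least half of $A$. Extend $f$ from this half to an $O(M/\delta)$-Lipschitz map and apply Theorem~\ref{thm:A}.
\end{proof}

\section{Outlining the Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:outline}

For Theorem~\ref{thm:A} we keep the plan of \cite{Ra,Po,MR}: trap many image points in a thin convex set, then cover its lattice points by few parallel flats. We use the neighbourhood of a $d$-flat in place of a cylinder, and Dorronsoro's quantitative differentiation theorem \cite{Do} in place of Rademacher's theorem.

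\begin{Lemma}\label{lem:flat}
Let $N\geq2$ and $M\geq1$, let $f:\Z^d\to\Z^D$ be $M$-Lipschitz, and let $A\subset[N]^d$ satisfy $|A|\geq\delta N^d>0$. There are a set $A'\subset A$ and a symmetric convex body $B\subset\R^D$ containing the unit ball such that $f(A')-f(A')\subset B$ and
\[
|A'|\gg\delta M^{-d}(\log N)^{\gamma/2}\vol(B)^{d/D}.
\]
\end{Lemma}

For Theorem~\ref{thm:B} we take the graph of a sum of random layers, one for each dyadic scale. Moments of the number of points on a flat are estimated by giving each point a random variable of its own. Both ideas appear, for planar walks, in \cite{Ko}. To reach the exponent $\gamma/\alpha$, we let the amplitude of each layer depend on the slope produced by the coarser layers. At a fixed point, the slope then behaves like a Brownian motion observed at random times, and it takes long steps near slopes that would put many points on a rational flat. The outcome is the following lemma.

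\begin{Lemma}\label{lem:random}
Let $L$ be a large integer, $n=\lceil\log_2L\rceil$ and $\ell=\lceil\log n\rceil$. There are a number $\kappa$ with $1\leq\kappa\leq\ell^Cn^{\gamma/\alpha}$, a random set $A\subset[L]^d$, a random map $f:[L]^d\to\Z^D$ of the form $f(x)=(x,\lfloor g(x)\rfloor)$, and random weights $a(x,z)\geq0$, for $x\in[L]^d$ and $z\in\Z^D$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{p1} The map $f$ is $O(1)$-Lipschitz on $A$, and $\Pb(x\in A)\geq9/10$ for every $x$.
\item\label{p2} Let $\emptyset\neq E\subset[L]^d$, let $y\in[L]^d\setminus E$, and let $x\in E$ be nearest to $y$. Let $\cF_E$ be generated by $f(x')$, $1_A(x')$ and $a(x',\cdot)$ for $x'\in E$. On the event $E\subset A$,
\[
\Pb\big(y\in A,\ f(y)-f(x)=z\mid\cF_E\big)\leq a(x,z).
\]
\item\label{p3} If $x\in A$, then $a(x,z)\leq n^{2h}|z|^{-h}$ for $0<|z|\leq4^n$, and $a(x,z)=0$ for all other $z$.
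\item\label{p4} For every $x$ and every rational $V$ of dimension $h$ with $H(V)\leq n^{8h}$,
\[
\Pb\Big(x\in A,\ \sum_{z\in V\cap\Z^D}a(x,z)>\kappa\Big)\leq e^{-\ell^2}.
\]
\end{enumerate}
\end{Lemma}

\section{Proof of Lemma \ref{lem:flat} and Theorem \ref{thm:A}}\label{sec:A}

A dyadic cube has \emph{level} $j$ if its side is $2^j$. Cubes are half-open, and $Q_j(x)$ is the one of level $j$ containing $x$. Let $F:\R^d\to\R^D$ be an $O(M)$-Lipschitz extension of $f$. For $Q$ of level $j$, let $P_Q$ be the affine map closest to $F$ in $L^2(Q)$, and put
\[
\epsilon(Q)^2=\frac{4^{-j}}{\vol Q}\int_Q|F-P_Q|^2.
\]
Clearly $\epsilon(Q)\ll M$. We need the following case of Dorronsoro's theorem \cite{Do}, and recall its short proof.

\begin{Lemma}\label{lem:Do}
For every dyadic cube $Q^*$ we have $\sum_{Q\subset Q^*}\epsilon(Q)^2\vol Q\ll M^2\vol Q^*$.
\end{Lemma}

\begin{proof}
After subtracting a constant and applying a cutoff equal to $1$ on $Q^*$, we may assume that $F$ has compact support and $\|\nabla F\|_2^2\ll M^2\vol Q^*$. Let $F_j$ be the part of $F$ with frequencies $|\xi|\leq2^{-j}$. By two applications of the Poincar\'e inequality, the cubes of level $j$ contribute
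\[
\ll4^{-j}\|F-F_j\|_2^2+4^j\|\nabla^2F_j\|_2^2\ll\int\min\{4^{-j},4^j|\xi|^4\}\,|\widehat F(\xi)|^2\,d\xi.
\]
The sum over $j$ of the minimum is $O(|\xi|^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Translate $[N]^d$ into a dyadic cube of side less than $2N$. Among its dyadic subcubes $Q$ of level $j\geq1$, choose one maximizing $j^{\gamma/2}|A\cap Q|/\vol Q$. Call it $Q^*$, let $n$ be its level, and put $A^*=A\cap Q^*$ and $\Delta=|A^*|/\vol Q^*$. Then
\begin{equation}\label{eq:Delta}
\Delta n^{\gamma/2}\gg\delta(\log N)^{\gamma/2},
\end{equation}
and $A$ has density $O(\Delta)$ in every dyadic subcube of $Q^*$ of level at least $n/2$. Hence Lemma~\ref{lem:Do} gives
\begin{equation}\label{eq:carl}
\sum_{x\in A^*}\ \sum_{n/2\leq i\leq n}\epsilon(Q_i(x))^2\ll M^2|A^*|.
\end{equation}

Let $e_j(x)=2^{-j}|F(x)-P_{Q_j(x)}(x)|$. The supremum of an affine map on a cube is comparable to its root mean square, so $|P_{Q_{i-1}(x)}(x)-P_{Q_i(x)}(x)|\ll2^i\epsilon(Q_i(x))$. Also $P_{Q_i(x)}(x)\to F(x)$ as $i\to-\infty$. Telescoping and the Cauchy--Schwarz inequality yield
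\[
e_j(x)^2\ll\sum_{i\leq j}2^{i-j}\epsilon(Q_i(x))^2.
\]
Sum over $x\in A^*$ and $n/2\leq j\leq n$, using \eqref{eq:carl} for $i\geq n/2$ and $\epsilon(Q)\ll M$ for $i<n/2$. The total is $O(M^2|A^*|)$. So for some $j\in[n/2,n]$, at least half of the points of $A^*$ satisfy $e_j(x)\ll M/\sqrt n$. With $R=2^j$, some cube $Q$ of level $j$ contains a set $A'$ of at least $\Delta R^d/2$ of these points.

The set $f(A')$ has diameter $O(MR)$ and lies within $O(MR/\sqrt n)$ of a $d$-flat containing the range of $P_Q$. Thus $f(A')-f(A')$ lies in a symmetric box $B$ with $d$ sides of length $CMR$ and $h$ sides of length $CMR/\sqrt n$. Since $R\geq\sqrt n$, this box contains the unit ball. Finally $\vol(B)^{d/D}\ll(MR)^dn^{-\gamma/2}$, and \eqref{eq:Delta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:flat} and the pigeonhole principle, it suffices to cover $B\cap\Z^D$ by $O(\vol(B)^{d/D})$ flats of dimension $h$. Let $\lambda_1\leq\dots\leq\lambda_D$ be the successive minima of $B$, attained by independent vectors $v_i\in\lambda_iB\cap\Z^D$. Minkowski's second theorem gives
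\[
\lambda_1\cdots\lambda_h\leq(\lambda_1\cdots\lambda_D)^{h/D}\ll\vol(B)^{-h/D}.
\]
Let $V$ be the span of $v_1,\dots,v_h$. For $z\in B\cap\Z^D$, the flat $z+V$ contains the points $z+\sum_{i\leq h}m_iv_i$ with integers $0\leq m_i\leq1/\lambda_i$. These are $\gg\vol(B)^{h/D}$ lattice points of $(h+1)B$. As $B$ contains the unit ball, $(h+1)B$ has only $O(\vol B)$ lattice points. Distinct translates of $V$ are disjoint, so $O(\vol(B)^{d/D})$ of them meet $B\cap\Z^D$.
\end{proof}

\section{Proof of Lemma \ref{lem:random}}\label{sec:random}

We use the parameters
\[
\Lambda=\ell^{d+2},\quad\theta=\Lambda^{-2},\quad\eta=\ell^{-b},\quad\beta=(\eta/n)^{1/\alpha},\quad K=\eta^{-h-1}\beta^{-\gamma}.
\]
Here $b$ is a large constant, so that in particular $4\eta\leq\theta$, and $n$ is large in terms of $b$. Thus $\beta\geq n^{-2}$. We write $P\lessapprox P'$ if $P\leq\ell^CP'$ with $C$ independent of $b$. A \emph{scale} is a power of two in $[\beta,1]$; there are $O(\ell)$ scales.

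\subsection*{The slopes to be avoided}
Write points of $\R^D$ as $z=(u,p)$ with $u\in\R^d$ and $p\in\R^h$. For an $h\times d$ matrix $X$ and a scale $w$, define the norm
\[
\|z\|_{X,w}=\max\{w|u|,\,|Xu-p|\}.
\]
Let $\mu(X,w)\in[w,1]$ be the least norm of a nonzero integer vector. For a rational subspace $V$ of dimension $h$, let $\nu_V$ be the Haar measure on $V$ that gives $V\cap\Z^D$ covolume one, and put
\[
\Phi_V(X,w)=\nu_V\{z\in V:\|z\|_{X,w}\leq1\}.
\]
Minkowski's first theorem and the triangle inequality give, respectively,
\begin{equation}\label{eq:Phi}
\Phi_V(X,w)\leq(2/w)^h,\qquad\Phi_V(X,w)\leq(1+|X-X'|/w)^h\,\Phi_V(X',w).
\end{equation}
Let $\cZ_V$ be the set of $X$ for which the map $(u,p)\mapsto Xu-p$ is singular on $V$. It is the zero set of a polynomial of degree at most $h$. This polynomial is nonzero, because the graph of a generic $X$ is transverse to $V$.

\begin{Definition}
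For a scale $w$, let $\cR_w$ be the set of matrices $X$ satisfying at least one of the following conditions:
\begin{enumerate}[label=(r\arabic*)]
\item\label{r1} $\mu(X,w)<\eta w^{d/D}$;
\item\label{r2} $X\in\cZ_V$ and $\Phi_V(X,W)>\eta^{-h-1}(w/W)^{1/D}W^{-\gamma}$ for some rational $V$ of dimension $h$ and some scale $W\geq w$.
\end{enumerate}
Let $\mathcal B$ be the set of $X$ with $\dist(X,\cR_w)\leq2w/\theta$ for some scale $w$.
\end{Definition}

From $\mu(X,w)\geq w$ and \eqref{eq:Phi} we see that $\cR_w$ is empty for $w\geq2\eta$. To estimate $\mathcal B$ we quote two results. By Schmidt \cite{Sc}, $\Z^D$ has $O(H^D)$ primitive sublattices of rank $h$ and covolume at most $H$. (For $H<1$ it has none.) By Wongkew \cite{Wo}, if $w\leq W$, the part of $\cZ_V$ in a ball of radius $W$ has a $w$-neighbourhood of volume $O(wW^{dh-1})$. That part is therefore covered by $O((W/w)^{dh-1})$ balls of radius $w$.

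\begin{Lemma}\label{lem:bad}
The part of $\mathcal B$ in a ball of radius $O(1)$ has volume $\lessapprox\eta$.
\end{Lemma}

\begin{proof}
It suffices to treat fixed scales $w\leq W$. If $X$ is within $2w/\theta$ of the set where \ref{r1} holds, then $\dist(Xu,\Z^h)\leq3\eta w^{d/D}/\theta$ for some $u\in\Z^d$ with $0<|u|<\eta w^{-h/D}$. For each $u$ this condition defines a set of volume $O((\eta/\theta)^hw^\gamma)$ in our ball. There are $O(\eta^dw^{-\gamma})$ choices of $u$, so the total is $\lessapprox\eta^D$.

For \ref{r2}, cover the relevant bounded region by $O(W^{-dh})$ balls of radius $W$. If every point of such a ball satisfies \ref{r1} at the scale $W$, then its $2w/\theta$-neighbourhood has already been counted. Otherwise the ball contains some $X_0$ with $\mu(X_0,W)\geq\eta W^{d/D}$. The map
\[
T(u,p)=W^{-d/D}(Wu,\,X_0u-p)
\]
sends $\Z^D$ to a unimodular lattice with no nonzero vector shorter than $\eta$. Using a reduced basis, we find a linear map of norm $O(1/\eta)$ carrying this lattice onto $\Z^D$.

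Now $T(V\cap\Z^D)$ has covolume $\asymp W^{-\gamma}/\Phi_V(X_0,W)$. If $V$ occurs in \ref{r2} for some $X$ in the ball, then \eqref{eq:Phi} shows that this covolume is $O(\eta^{h+1}(W/w)^{1/D})$. By Schmidt's bound there are $O(\eta^DW/w)$ such $V$. By Wongkew's bound, the points of the ball satisfying \ref{r2} are covered by $O(\eta^D(W/w)^{dh})$ balls of radius $w$. Enlarging these by a factor $O(1/\theta)$ and summing gives volume $\lessapprox\eta^D$.
\end{proof}

\subsection*{The random surface}
Fix a compact set $\cC\subset[0,1]$ and a probability measure $\lambda$ on it with
\[
\lambda([\xi-s,\xi+s])\asymp s^{\alpha-1}\qquad(\xi\in\cC,\ 0<s\leq1).
\]
One can take a point if $\alpha=1$, an interval if $\alpha=2$, and a self-similar Cantor set otherwise. The $s$-neighbourhood $\cC_s$ has length $\asymp s^{2-\alpha}$. For $S=(X,Y)\in\R^{h\times d}\times\R$, put
\[
\sigma(S)=\max\Big\{\beta,\ \theta\dist(Y,\cC),\ \max_w\big(w-\theta\dist(X,\cR_w)\big)\Big\}.
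\]
This function is $\theta$-Lipschitz, and it is $O(\theta)$ when $|S|\ll1$. It will be the step size of the slope. The auxiliary coordinate $Y$ makes long steps more frequent when $\alpha<2$. This device imitates the representation of the Cauchy process as a trace of planar Brownian motion \cite{Sp}.

Fix a smooth radial function $\phi$ on $\R^d$ with $\phi(0)\neq0$ and $\int\phi^2=\int(\partial_1\phi)^2=1$, supported in a ball $\{|x|<r\}$. For $0\leq j<n$ and $q\in2^j\ell^{-1}\Z^d$, set
\[
\phi_{j,q}(x)=\ell^{-d/2}\phi(2^{-j}(x-q)).
\]
Take independent standard Brownian motions $B_{j,q}$ in $\R^h\times\R$, each stopped when its norm reaches $\ell$, and let $\omega_{j,q}=(\omega'_{j,q},\omega''_{j,q})=B_{j,q}(1)$. Independently choose $(\Xi,Y_n)$ uniformly in $[0,1]^{h\times d}\times[0,1]$, and put $G_n(x)=\Xi x$. For $j=n-1,\dots,0$ define functions on $\R^d$ by
\begin{equation}\label{eq:rec}
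\begin{aligned}
G_j&=G_{j+1}+2^j\sum_q\sigma_{j+1}(q)\,\phi_{j,q}\,\omega'_{j,q},\\
Y_j&=Y_{j+1}+\sum_q\sigma_{j+1}(q)\,\phi_{j,q}\,\omega''_{j,q},
\end{aligned}
\end{equation}
where $X_j=\nabla G_j$, $S_j=(X_j,Y_j)$ and $\sigma_j=\sigma\circ S_j$. Let $g=G_0$ and $f(x)=(x,\lfloor g(x)\rfloor)$.

Summing the radii of the supports shows that $\omega_{j,q}$ influences these functions only within distance $2r2^j$ of $q$. Also, since $O(\ell^d)$ terms are nonzero at any point,
\begin{equation}\label{eq:noise}
\ell\sum_q|\nabla^i\phi_{j,q}|\ll\ell^{1+d/2}2^{-ij}=o(\Lambda)2^{-ij}\qquad(i=0,1,2).
\end{equation}

\begin{Lemma}\label{lem:reg}
If $|y-x|\ll2^j$, then $\sigma_j(y)/\sigma_j(x)$ and, for $j<n$, $\sigma_{j+1}(x)/\sigma_j(x)$ are both $1+O(1/\Lambda)$. Moreover,
\[
|g(y)-g(x)-X_j(x)(y-x)|\ll\Lambda2^j\sigma_j(x).
\]
\end{Lemma}

\begin{proof}
We show by downward induction that $|\nabla S_j|\leq\Lambda2^{-j}\sigma_j$ everywhere. This implies that $\log\sigma_j$ is $2^{-j}/\Lambda$-Lipschitz. The function $S_n$ is constant. If the bound holds for $j+1$, then \eqref{eq:noise} gives $|S_j-S_{j+1}|\leq\Lambda\sigma_{j+1}$, whence $|\sigma_j-\sigma_{j+1}|\leq\sigma_{j+1}/\Lambda$. It also gives
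\[
|\nabla S_j|\leq(\tfrac12+o(1))\Lambda2^{-j}\sigma_{j+1}\leq\Lambda2^{-j}\sigma_j.
\]
The last assertion follows from Taylor's formula for $G_j$ and from $|g-G_j|\leq\Lambda\sum_{i<j}2^i\sigma_{i+1}\ll\Lambda2^j\sigma_j$.
\end{proof}

Let $t_j(x)=\sum_{j<i\leq n}\sigma_i(x)^2$. Let $t^*,C_0$ be constants, chosen below independently of $b$. Call $x$ \emph{alive at level $j$} if $t_j(x)\leq t^*$ and, for all $i\geq j$, we have $|S_i(x)|\leq C_0$ and $|\omega_{i,q}|<\ell$ whenever $|q-x|\leq r2^i$. Let $A$ be the set of points of $[L]^d$ that are alive at level $0$. On $A$ we have $\sigma_j\ll\theta$, so Lemma~\ref{lem:reg} shows that $f$ is $O(1)$-Lipschitz on $A$.

For $1\leq|u|\leq\sqrt d\,2^n$, let $j(u)$ be the largest $j\in\{0,\dots,n-1\}$ with $4r2^j\leq|u|$, or $0$ if there is none. Thus $2^{j(u)}\asymp|u|$. With $j=j(u)$, define
\begin{equation}\label{eq:a}
a(x,(u,p))=\Big(\frac{\Lambda}{1+2^j\sigma_j(x)}\Big)^h\quad\text{if }|X_j(x)u-p|\leq C_1\Lambda(1+2^j\sigma_j(x)),
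\end{equation}
and let $a(x,z)=0$ in all other cases. By Lemma~\ref{lem:reg}, we can choose the constant $C_1$ so that the inequality in \eqref{eq:a} holds whenever $(u,p)=f(y)-f(x)$. If $x\in A$ and $a(x,z)\neq0$, then $|z|\lessapprox|u|$ and $a(x,z)\lessapprox(\beta|z|)^{-h}$. Since $\beta\geq\eta/n$, property \ref{p3} follows.

\begin{proof}[Proof of property \ref{p2}]
We may assume that $z=(u,p)$ has $u=y-x$ and satisfies the inequality in \eqref{eq:a}. If $|u|<4r$, then $a(x,z)\geq1$. Otherwise let $j=j(u)$, and let $q$ be a point of $2^j\ell^{-1}\Z^d$ nearest to $y$. Then $\dist(q,E)\geq3r2^j$, so the variables generating $\cF_E$ do not involve $\omega_{j,q}$. Condition on $\Xi$, $Y_n$ and all the other $\omega$'s.

Change $\omega'_{j,q}$ by a vector $v$, keeping $\omega''_{j,q}$ fixed and $|\omega_{j,q}|\leq\ell$. Put $\Delta=\ell^{-d/2}\sigma_{j+1}(q)|v|$. Then $G_j(y)$ moves by $\gg2^j\Delta$. Let $\Delta_i$ be the supremum norm of the change in $S_i$, so that $\Delta_j\ll\Delta$. For $i<j$, the coefficients of level $i$ in \eqref{eq:rec} change by at most $\theta\Delta_{i+1}$. By \eqref{eq:noise}, $\Delta_i\leq(1+1/\Lambda)\Delta_{i+1}$, and $G_i-G_{i+1}$ changes by at most $2^i\Delta_{i+1}/\Lambda$. The finer layers therefore change by $O(2^j\Delta/\Lambda)$ in total, and $g(y)$ moves by $\gg2^j\Delta$.

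So, for each value of $\omega''_{j,q}$, the values of $\omega'_{j,q}$ giving $f(y)-f(x)=z$ form a set of diameter $O\big(\ell^{d/2}/(2^j\sigma_j(x))\big)$. If $y\in A$, then $\omega_{j,q}$ lies in the open ball of radius $\ell$, where its law is dominated by the standard Gaussian measure. The conditional probability is thus at most $\min\{1,C\ell^{d/2}/(2^j\sigma_j(x))\}^h\leq a(x,z)$.
\end{proof}

\subsection*{The slope at a fixed point}
Fix $x$ for the rest of this section and drop it from the notation. We interpolate $S_n,S_{n-1},\dots,S_0$ by a process $S(t)=(X(t),Y(t))$. During the \emph{step} $[t_{j+1},t_j]$, it is obtained from \eqref{eq:rec} by replacing each $\omega_{j,q}$ with $B_{j,q}\big((t-t_{j+1})/\sigma_{j+1}^2\big)$. If a motion with $|q-x|\leq r2^j$ gets stopped, we say that the process is \emph{interrupted}. After an interruption, or after the last step, we continue $S(t)$ as an independent standard Brownian motion.

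The process $S(t)$ is a continuous martingale in $\R^{dh+1}$, and
\begin{equation}\label{eq:iso}
d\langle S\rangle_t=\Sigma_t\,dt\quad\text{with}\quad\Sigma_t=I+O(1/\ell).
\end{equation}
Indeed, the Riemann sums $\sum_q\phi_{j,q}^2$ and $4^j\sum_q\nabla\phi_{j,q}\otimes\nabla\phi_{j,q}$ are within $O(1/\ell)$ of $1$ and $I$. The coefficients $\sigma_{j+1}(q)$ are nearly constant by Lemma~\ref{lem:reg}, and the coordinates of $B_{j,q}$ are independent before stopping.

An interruption has probability $O(n\ell^de^{-c\ell^2})=o(1)$. During an uninterrupted step from $S_j$ to $S_{j-1}$, \eqref{eq:noise} gives
\begin{equation}\label{eq:step}
|S(t)-S_j|\leq\Lambda\sigma_j.
\end{equation}

\begin{Lemma}\label{lem:green}
Let $2\leq m\leq dh+1$, and let $Z(t)$ be a continuous martingale in $\R^m$ satisfying \eqref{eq:iso}. If $n^{-2}\leq\rho\ll1$ and $|Z(0)-\zeta|\ll1$, then, conditionally on the information at time $0$,
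\[
\Ex\int_0^{t^*+1}1_{\{|Z(t)-\zeta|\leq\rho\}}\,dt\ll\ell\,\rho^m\big(\rho+|Z(0)-\zeta|\big)^{2-m}.
\]
\end{Lemma}

\begin{proof}
Take $\zeta=0$. Choose $\epsilon=O(1/\ell)$ so that the eigenvalues of $\Sigma_t$ lie in $[1-\epsilon,1+\epsilon]$, and let $\tau=\frac m2\cdot\frac{1-\epsilon}{1+\epsilon}$. Put $s=|Z|^2+\rho^2$, and let $\psi'(s)=s^{-\tau}$. By It\^o's formula, $\psi(s(t))$ has drift
\[
s^{-\tau}\Big(\operatorname{tr}\Sigma_t-\frac{2\tau\,Z\cdot\Sigma_tZ}{s}\Big)\geq m(1-\epsilon)\rho^2s^{-\tau-1}\gg\rho^{-m}1_{\{|Z|\leq\rho\}}.
\]
Here we used that $s^{\tau}\asymp s^{m/2}$ for $n^{-4}\leq s\ll1$. The function $\psi$ is increasing and concave, and $\Ex s(t^*+1)\leq s(0)+C$. So the expected integral of the drift is at most
\[
\int_{s(0)}^{s(0)+C}s^{-\tau}\,ds\ll\ell\,s(0)^{1-m/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of property \ref{p1}]
The martingale $Y(t)-Y(0)$ is a Brownian motion run at a speed between $1/2$ and $2$. By continuity and scaling of Brownian local time, its minimum over $[-2,2]$ tends to infinity in probability; see \cite[Chapters V and VI]{RY}. We may therefore choose $t^*$ so that, with probability at least $0.99$, the process $Y$ spends time $\gg\beta^{2-\alpha}$ in $\cC_\beta$ during $[0,t^*]$. By Doob's inequality, we may then choose $C_0$ so that $|S(t)|\leq C_0$ on $[0,t^*]$ with probability at least $0.99$.

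Consider the set of states $S=(X,Y)$ with $|S|\leq C_0$, $Y\in\cC_\beta$ and $\sigma(S)>\beta$. Its $\beta$-neighbourhood lies in $\mathcal B\times\cC_{2\beta}$, so has volume $\lessapprox\eta\beta^{2-\alpha}$ by Lemma~\ref{lem:bad}. Cover the set by balls of radius $\beta$, apply Lemma~\ref{lem:green}, and average over the uniform starting point. The expected time spent in the set during $[0,t^*]$ is $\lessapprox\eta\beta^{2-\alpha}$. We now fix $b$ so large that this is $o(\beta^{2-\alpha})$.

Hence, with probability at least $9/10$, there is no interruption, $|S(t)|\leq C_0$ on $[0,t^*]$, and $\sigma(S(t))=\beta$ on a subset of $[0,t^*]$ of measure $\gg\beta^{2-\alpha}$. By \eqref{eq:step}, a step containing such a time lasts at most $4\beta^2$. All $n$ steps thus account for at most $4n\beta^2=4\eta\beta^{2-\alpha}$ of this measure. They must therefore end before time $t^*$, and so $x\in A$.
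\end{proof}

\begin{proof}[Proof of property \ref{p4}]
Let $a_j$ be the sum of $a(x,(u,p))$ over $(u,p)\in V\cap\Z^D$ with $j(u)=j$ if $x$ is alive at level $j$, and let $a_j=0$ otherwise. In the first case, let $w=w_j$ be the scale in $(2\sigma_j,4\sigma_j]$. The definition of $\sigma$ gives
\begin{equation}\label{eq:far}
\dist(X_j,\cR_w)>w/(2\theta),\qquad\dist(Y_j,\cC)<w/(2\theta).
\end{equation}
In the norm $\|\cdot\|_{X_j,w}$, the vectors contributing to $a_j$ have length $\lessapprox1+2^j\sigma_j$ and are $\mu(X_j,w)$-separated. Since \ref{r1} fails for $X_j$, a packing argument in $V$ gives
\[
a_j\lessapprox\mu(X_j,w)^{-h}\leq K.
\]
So the $O(\ell)$ levels with $2^j<n^{8h+3}$ contribute $\lessapprox K$, and we discard them.

At the remaining levels we compare the sum with an integral. The lattice $V\cap\Z^D$ has a fundamental domain within distance $hn^{8h}$ of the origin. Add it to each contributing vector and divide by $2^j$. With $U=\{(u,p)\in V:|u|\geq r,\ |(u,p)|\leq C_2\}$ for a suitable constant $C_2$, we get
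\begin{equation}\label{eq:vol}
a_j\lessapprox w^{-h}\,\nu_V\{(u,p)\in U:|X_ju-p|\leq C\Lambda w\}.
\end{equation}
If $a_j\neq0$, then a rank one change of size $O(\Lambda w)$ turns $X_j$ into a matrix $X'\in\cZ_V$. By \eqref{eq:far}, condition \ref{r2} fails for $X'$. Using \eqref{eq:Phi} and $\alpha-1/D\leq\gamma$, we conclude that
\begin{equation}\label{eq:nonres}
(W/w)^\alpha\,\Phi_V(X_j,W)\lessapprox\eta^{-h-1}w^{-\gamma}\leq K\qquad\text{for all scales }W\geq w.
\end{equation}

Now fix a scale $w$, and let $a_j^w$ equal $a_j$ if $w_j=w$ and $0$ otherwise. Define $F(X,Y)$ to be $w^{-h-1-\alpha}$ times the $(\nu_V\times\lambda)$-measure of
\[
\big\{((u,p),\xi)\in U\times\cC:\ |Xu-p|+|Y-\xi|\leq2w/\theta\big\}.
\]
If $a_j^w\neq0$ and the next step is uninterrupted, then \eqref{eq:step}, \eqref{eq:far} and \eqref{eq:vol} show that
\[
a_j^w\lessapprox\int_{t_j}^{t_{j-1}}F(S(t))\,dt.
\]
Given the past, that step is uninterrupted with probability at least $1/2$. The time intervals in question are disjoint and lie in $[0,t^*+1]$.

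Let $\Ex_j$ denote expectation given $S_n$ and the levels $\geq j$. For each $u\neq0$, the process $(X(t)u/|u|,Y(t))$ in $\R^{h+1}$ satisfies \eqref{eq:iso}, so Lemma~\ref{lem:green} applies to it from time $t_j$ on. On the event $a_j^w\neq0$ we obtain
\begin{align*}
\Ex_j\sum_{i\leq j}a_i^w&\lessapprox\Ex_j\int_{t_j}^{t_j+t^*+1}F(S(t))\,dt\\
&\lessapprox w^{-\alpha}\int_U\int_\cC\big(w+|X_ju-p|+|Y_j-\xi|\big)^{1-h}\,d\lambda(\xi)\,d\nu_V(u,p)\\
&\ll w^{-\alpha}\sum_{W\geq w}W^{1-h}\cdot W^{\alpha-1}\cdot W^h\Phi_V(X_j,W)\ \lessapprox\ K.
\end{align*}
The last line uses a dyadic decomposition and then \eqref{eq:nonres}. Denote the final bound by $K'$, so that $K'\lessapprox K$.

We finish with Khas'minskii's moment argument \cite{Kh}. Conditioning at the largest $j$ with $a_j^w\neq0$ gives $\Ex\sum_ja_j^w\leq K'$. Summing out the indices one at a time, starting from the smallest, then gives
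\[
\Ex\Big(\sum_ja_j^w\Big)^m\leq m!\,\Ex\sum_{j_1\geq\dots\geq j_m}a^w_{j_1}\cdots a^w_{j_m}\leq m!\,(K')^m.
\]
With $m=\ell^2$, Markov's inequality shows that $\sum_ja_j^w>3\ell^2K'$ has probability at most $3^{-\ell^2}$. A union bound over the $O(\ell)$ scales proves \ref{p4} with $\kappa\lessapprox K\leq\ell^{O(1)}n^{\gamma/\alpha}$.
\end{proof}

This completes the proof of Lemma~\ref{lem:random}.

\section{Proof of Theorem \ref{thm:B} using Lemma \ref{lem:random}}\label{sec:B}

Keep the notation of Lemma~\ref{lem:random}. Let $\cV$ be the family of rational subspaces of dimension $h$ and size at most $n^{8h}$, so that $|\cV|\leq n^{O(1)}$. Call their translates \emph{simple flats}. By adding coordinate vectors, every rational subspace of smaller dimension and size at most $n^{8h}$ can be enlarged to a member of $\cV$.

\begin{Lemma}\label{lem:det}
For large $L$ there are $A'\subset[L]^d$ with $|A'|\geq\frac45L^d$ and an injective $O(1)$-Lipschitz map $f:A'\to\Z^D$ with the following properties. Every simple flat contains at most $k_0=3\ell^2\kappa+1$ points of $f(A')$, and the points of $f(A')$ on any $h$-flat are covered by $O(1)$ simple flats.
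\end{Lemma}

\begin{proof}
Take $f,A,a$ from Lemma~\ref{lem:random}, and let $V$ be a subspace. Condition on $\cF_E$, and suppose that $E\subset A$ and that $f(E)$ lies in a translate of $V$. By \ref{p2}, the expected number of $y\in A\setminus E$ with $\dist(y,E)\geq R$ and $f(y)$ in the same translate is at most
\begin{equation}\label{eq:extend}
\sum_{x\in E}\ \sum_{z\in V\cap\Z^D,\ |z|\geq R}a(x,z),
\end{equation}
because $x$ and $z$ determine $y$. We make three deletions from $A$, each of expected size $o(L^d)$.

First delete every $x$ with $\sum_{z\in V\cap\Z^D}a(x,z)>\kappa$ for some $V\in\cV$. Property \ref{p4} bounds the loss. Call the remaining set $A_1$, and note that the event $E\subset A_1$ belongs to $\cF_E$.

Next, for $V\in\cV$, let $Z$ count the $y\in A_1\setminus\{x\}$ with $f(y)-f(x)\in V$. Iterating \eqref{eq:extend} gives
\[
\Ex\big[1_{A_1}(x)\,Z(Z-1)\cdots(Z-m+1)\big]\leq m!\,\kappa^m.
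\]
Take $m=\ell^2$. Since $\binom Zm\geq(Z/m)^m$ for $Z\geq m$, we get $\Pb(x\in A_1,\ Z\geq3\ell^2\kappa)\leq3^{-\ell^2}$. Delete every $x$ for which this happens for some $V\in\cV$. The bound for simple flats now holds.

Finally, fix $c>0$ such that $f$ is $1/(3c)$-Lipschitz on $A$. Let $V$ be rational, with $\dim V\leq h$ and $H=H(V)>n^{8h}$. The lattice $V\cap\Z^D$ has a fundamental domain of diameter $O(H)$ and, by Minkowski's second theorem, covolume $\gg H$. So for $R\geq cH$ it has $O(R^h/H)$ vectors of length at most $R$. By \ref{p3}, for $x\in A$,
\[
\sum_{z\in V\cap\Z^D,\ |z|\geq cH}a(x,z)\ll n^{2h+1}/H\leq H^{-1/2}.
\]
Now let $m=2Dh+2$. Consider the $(m+1)$-tuples in $A$ with mutual distances at least $cH$ whose images lie in a translate of $V$. By \eqref{eq:extend}, their expected number is $O(L^dH^{-m/2})$. The sum of this over all such $V$ is $o(L^d)$. Delete one point from each tuple.

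Fix an outcome in which the remaining set $A'$ has at least $\frac45L^d$ points. Let $E\subset A'$, and suppose that $f(E)$ affinely spans a translate of $V$, where $\dim V\leq h$. If $H(V)\leq n^{8h}$, then $f(E)$ lies in a simple flat. Otherwise the third deletion shows that $E$ is covered by $m$ balls of radius $cH(V)$. By \eqref{eq:drop}, the image of each piece lies in a flat of smaller dimension. By induction on the dimension, $m^h$ simple flats cover $f(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume that $N$ is large and $\epsilon\leq1$. Since $k_{d,h}$ is nonincreasing in $M$, we may also assume that $M^d\leq(\log N)^{\gamma/\alpha+1}$. Let $s=\lfloor M/M_0\rfloor$ and apply Lemma~\ref{lem:det} with $L=sN$. Then $n\asymp\log N$.

Divide $[L]^d$ into cubes of side $s$, indexed in the natural way by $[N]^d$. Independently for each $x\in[N]^d$, choose a uniform point $\psi(x)$ in the corresponding cube, and mark $x$ with probability $2\delta$. Let $A''$ be the set of marked $x$ with $\psi(x)\in A'$. Then $\Ex|A''|\geq\frac85\delta N^d$. The map $f\circ\psi$ is $O(s)$-Lipschitz on $A''$, so it extends to an $M$-Lipschitz map $\Z^d\to\Z^D$ if $M_0$ is large enough.

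Condition on $x\in A''$ and on $\psi(x)$. The probability that some simple flat through $f(\psi(x))$ contains the images of $k$ other points of $A''$ is at most
\[
|\cV|\,\frac{(2k_0\delta s^{-d})^k}{k!}\leq n^{O(1)}\Big(\frac{6k_0\delta s^{-d}}k\Big)^k.
\]
This is $o(1)$ for $k=\lceil\ell^2+12k_0\delta s^{-d}\rceil$. Under the additional hypothesis of the theorem we have $6k_0\delta s^{-d}\leq n^{-\epsilon/2}$, and it is $o(1)$ already for some $k=O(1/\epsilon)$.

Delete all $x$ for which this event occurs. In some outcome at least $\delta N^d$ points remain. Each simple flat then contains the images of at most $k$ of them, and so each $h$-flat contains the images of $O(k)$. As $k_0\leq\ell^{O(1)}n^{\gamma/\alpha}$, both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

With an extra dimension available, it is enough to add a random H\"older perturbation to a generic linear map. In this section $(u,p)\in\R^d\times\R^{h+1}$, and constants may depend on the objects already chosen.

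Choose $\Xi$ uniformly in $[0,1]^{(h+1)\times d}$. For a unit vector $(u,p)$ we have $\Pb(|\Xi u-p|\leq\epsilon)\ll\epsilon^{h+1}$. The unit sphere of a subspace $V$ with $1\leq\dim V\leq h$ has an $\epsilon$-net of $O(\epsilon^{1-h})$ points. Hence the minimum of $|\Xi u-p|$ on this sphere is at most $\epsilon$ with probability $O(\epsilon^2)$. By the Borel--Cantelli lemma we can fix $\Xi$ so that, for every rational $V$ of dimension at most $h$,
\begin{equation}\label{eq:dioph}
|\Xi u-p|\geq cH(V)^{-C}|(u,p)|\qquad\text{for all }(u,p)\in V.
\end{equation}

Let $\vartheta=(h+\frac12)/(h+1)$. For each $i\geq0$, assign to the points of $2^i\Z^d$ values that are uniform in $[0,1]^{h+1}$, periodic under $4^i\Z^d$, and otherwise independent. Let $W_i$ be their multilinear interpolation. Put
\[
g(x)=\Xi x+\sum_{i\geq0}2^{\vartheta i}\big(W_i(x)-W_i(0)\big),\qquad f(x)=(x,\lfloor g(x)\rfloor).
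\]
Each $W_i$ is bounded and $O(2^{-i})$-Lipschitz, so
\begin{equation}\label{eq:holder}
|g(y)-g(x)-\Xi(y-x)|\ll|y-x|^\vartheta.
\end{equation}
In particular $f$ is Lipschitz on $\Z^d$, and it is clearly injective.

\begin{Lemma}\label{lem:local}
Let $\tau=1+1/(4h)$. There is $m\in\N$ such that, almost surely, the following holds for all large $j$. No points $x_0,\dots,x_m\in\Z^d$ with mutual distances in $[4\sqrt d\,2^j,2^{\tau j}]$ have their images on one $h$-flat.
\end{Lemma}

\begin{proof}
Let $J=\lceil\tau j/(1-\vartheta)\rceil$, and obtain $\tilde g$ from $g$ by omitting the terms with $i>J$. For points as in the statement, the omitted terms contribute $O(1)$ to each $g(x_t)-g(x_0)$. The increments of $\tilde g$ are periodic under $4^J\Z^d$.

The vectors $(u_t,p_t)=f(x_t)-f(x_0)$ have length $O(2^{\tau j})$ and span a subspace of dimension at most $h$. There are $2^{O(j)}$ choices for this subspace and for $x_0$ modulo $4^J\Z^d$, with a constant independent of $m$. There are then at most $(C2^{\tau hj})^m$ choices for the vectors.

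For each choice we need $\tilde g(x_0+u_t)-\tilde g(x_0)=p_t+O(1)$ for $1\leq t\leq m$. The value at a point of $2^j\Z^d$ nearest to $x_t$ has weight at least $2^{-d}$ in $W_j(x_t)$. For large $j$ it has weight zero at the other points, because they are separated and $2^{\tau j}=o(4^j)$. Conditioning on all but these $m$ values, we see that the probability is at most $(C2^{-\vartheta(h+1)j})^m$. The total is $2^{O(j)}(C2^{-j/4})^m$, which is summable in $j$ when $m$ is large.
\end{proof}

Fix an outcome for which Lemma~\ref{lem:local} holds. We show by induction on $l\leq h$ that $l$-flats contain boundedly many points of $f(\Z^d)$. The case $l=0$ is trivial. Let $E$ be a finite set whose image affinely spans a translate of an $l$-dimensional subspace $V$, and put $H=H(V)$. Comparing \eqref{eq:dioph} with \eqref{eq:holder} gives $\diam E\ll H^{C}$. If $H$ is bounded, then so is $|E|$.

Suppose that $H$ is large. By Lemma~\ref{lem:local}, a subset of $E$ of diameter at most $R$, with $R$ large, is the union of $m$ sets of diameter $O(R^{1/\tau})$. A bounded number of applications splits $E$ into boundedly many sets of diameter at most $\sqrt H$. By \eqref{eq:drop}, the image of each lies in an $(l-1)$-flat, and the induction hypothesis bounds $|E|$. This proves Theorem~\ref{thm:C}.\qed

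\end{document}
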